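# The sinh-Gordon defect matrix for infinitely many defects

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find all limits, as $n\to\infty$, of the Bäcklund transformation for $n$ sinh-Gordon defects whose parameters have positive real part. The limits are labelled by symmetric Schur functions, and one formula gives their defect matrices. We also prove a converse: every continuous map of solutions that fixes the vacuum and is local for right wedges is such a limit. The results hold on a dense class of finite-energy solutions, with no smallness assumption.

## 1 Introduction

A Bäcklund transformation (BT) relates two solutions of an integrable equation by first order equations. Frozen at a point, it sews the solutions together across an integrable defect [2]. Type I defects involve only the bulk fields. Type II defects carry an auxiliary field, and for the sinh-Gordon model they arise by fusing two type I defects [3].

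Spano, Retore, Gomes, Aguirre and Zimerman [1] computed the defect matrix and the BT for any finite number $n$ of type I defects, in terms of the intermediate fields. Finite compositions are well understood. They are rational gauge transformations [4, 5] and multiply the reflection coefficient by a rational function [6]. They have been extended to other affine Toda models [7, 8], and their quantum fusion is studied in [9]. Infinite chains have been used to construct special solutions of the KdV equation [10].

Here we determine the closure of the family of $n$-defect transformations and characterize it by a locality property. We assume no Lax pair for the transformation, no differential relation between the fields, no conservation law and no translation invariance.

The closest result we know is linear. Longo and Witten [11, Theorem 2.3] showed that bounded linear operators which commute with translations and preserve the one-particle space of a half-line are multipliers by symmetric bounded analytic functions. To our knowledge no such classification was available for nonlinear maps of the solutions of an interacting field equation.

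## 2 Gauge-Bäcklund transformations and defect matrices

Let $x_\pm=x\pm t$ and $\partial_\pm=\frac12(\partial_x\pm\partial_t)$. The equation $\partial_+\partial_-\phi=2\sinh2\phi$ has the Lax pair

$$A_+=\begin{pmatrix}\partial_+\phi&1\\ \lambda&-\partial_+\phi\end{pmatrix},\qquad A_-=\begin{pmatrix}0&e^{-2\phi}/\lambda\\ e^{2\phi}&0\end{pmatrix}.$$

With $p_j=\phi_{j-1}+\phi_j$ and $q_j=\phi_{j-1}-\phi_j$, the gauge equation

$$K_jA_\pm(\phi_{j-1})=A_\pm(\phi_j)K_j+\partial_\pm K_j,\qquad K_j=\begin{pmatrix}1&-\sigma_je^{-p_j}/\lambda\\-\sigma_je^{p_j}&1\end{pmatrix},\tag{1}$$

is equivalent to the type I BT

$$\partial_+q_j=-2\sigma_j\sinh p_j,\qquad \partial_-p_j=-\frac2{\sigma_j}\sinh q_j.\tag{2}$$

The $n$-defect matrix of [1] is $K^{(n)}=K_n\cdots K_1$.

We take $\operatorname{Re}\sigma_j>0$, with non-real parameters occurring in adjacent conjugate pairs. Such a pair is a type II defect with a complex intermediate field. The *$n$-defect transformation* is the map $\phi_0\mapsto\phi_n$, where the $\phi_j$ are continuous, solve (2) weakly and vanish as $x\to+\infty$. Section 4 shows that it is well defined.

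Put $\lambda=z^2$ and $D=\operatorname{diag}(1,z)$, and let $\tau_1,\tau_3$ be Pauli matrices. Conjugation by $D$ gives the linear system

$$\partial_+\psi=-(\partial_+\phi\,\tau_3+z\tau_1)\psi,\qquad \partial_-\psi=-z^{-1}e^{-2\phi\tau_3}\tau_1\psi.\tag{3}$$

We call the sum of these equations the *$x$-equation*. The system has the symmetries

$$\psi(z)\mapsto\tau_3\psi(-z),\qquad (\psi,\phi,t,z)\mapsto(e^{\phi\tau_3}\psi,-\phi,-t,1/z).\tag{4}$$

Let $\mathcal E$ be the real solutions with Cauchy data in $H^1(\mathbb R)\times L^2(\mathbb R)$, with the norm of the data at $t=0$. Let $\mathcal D$ be the dense subset with $C_c^\infty$ data. Global well-posedness in $\mathcal E$, persistence of smoothness and finite propagation speed are standard. The half-line energies are

$$E_\pm(x,t)=\int_x^\infty\big((\partial_\pm\phi)^2+4\sinh^2\phi\big)dy,$$

and the energy $E(\phi)$ is the limit of $E_++E_-$ as $x\to-\infty$.

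Set $\theta=zx_++x_-/z$. At $t=0$, write $\psi(y)=U(y,x)\psi(x)$ and $G^{[y,x]}=e^{\theta(y)\tau_1}U(y,x)e^{-\theta(x)\tau_1}$. Lemma 2 shows that for $z\in i\mathbb R$, in the basis $v_\pm=(1,\pm1)^T$,

$$G(\phi)=\lim_{R\to\infty}G^{[-R,R]}=\begin{pmatrix}a&\bar b\\ b&\bar a\end{pmatrix},\qquad |a|^2-|b|^2=1,$$

exists in measure. Convergence in measure always refers to compact subsets of $i\mathbb R\setminus\{0\}$. The reflection coefficient is $r(\phi)=-\bar b/a$, and we work on

$$\mathcal M=\{\phi\in\mathcal E:\ \|r(\phi)\|_\infty<1\}.$$

This class contains every $\phi\in\mathcal E$ with $\phi,\phi_x,\phi_t\in L^1$ at $t=0$, so it is dense. Indeed, for $|z|\ge1$ the Hermitian part of the $x$-equation gives $\log\|U\|\le\int(|\partial_+\phi|+|\sinh2\phi|)dx$, and (4) covers $|z|\le1$.

A *symmetric Schur function* is an analytic function $S$ on $\mathbb C_+=\{\operatorname{Re}z>0\}$ with $|S|\le1$ and $S(\bar z)=\overline{S(z)}$. By Proposition 3 it defines a map $\Phi_S:\mathcal M\to\mathcal M$ through

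$$r(\Phi_S\phi)=S\,r(\phi).$$

A map $\Phi$ is *wedge-local* if, for every right wedge $W=\{x-x_0>|t-t_0|\}$, equality $\phi=\phi'$ on $W$ implies $\Phi\phi=\Phi\phi'$ on $W$.

**Theorem.** *For a map $\Phi:\mathcal M\to\mathcal E$ the following are equivalent.*

*(a) There is a sequence of $n$-defect transformations $\Phi_k$, with $n$ depending on $k$, such that $\Phi_k\phi\to\Phi\phi$ pointwise on $\mathbb R^2$ for every $\phi\in\mathcal M$.*

*(b) $\Phi$ is continuous and wedge-local, and $\Phi(0)=0$.*

*(c) $\Phi=\Phi_S$ for a symmetric Schur function $S$.*

*The function $S$ is unique. The convergence in (a) holds in the energy norm on every half-line $x>x_0$, at every time. The normalized $n$-defect matrices converge to the matrix $\mathcal K_S$ in (16), which satisfies the gauge equation. Finally $E(\Phi_S\phi)\le E(\phi)$, with equality for all $\phi$ exactly when $S$ is inner.*

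## 3 Scattering data of finite-energy fields

We need inverse scattering for reflection coefficients that are only measurable. We adapt the Hankel operator method [12, 13] and the $L^2$ theory of the nonlinear Fourier transform [14, 15]. Standard facts on Hardy spaces are in [16]. In particular, a Smirnov class function with $L^p$ boundary values lies in $H^p$, and a function with positive real part is outer.

From now on $H^p$ is the Hardy space of $\mathbb C_+$. On the axis $z=i\xi$ we write

$$\int f=\frac1{2\pi}\int_{\mathbb R}f(i\xi)\,d\xi,\qquad d\mu=(1+\xi^{-2})\frac{d\xi}{2\pi},\qquad Jf(z)=f(-z).$$

The projections of $L^2$ onto $H^2$ and $JH^2$ are $P_+$ and $P_-$. We call $f$ symmetric if $Jf=\bar f$.

Let $\mathcal R$ be the set of symmetric $r\in L^2(\mu)$ with $\|r\|_\infty<1$. For $r\in\mathcal R$ put

$$I(r)=-2\int\log(1-|r|^2)\,d\mu,\qquad T(z)=\exp\int\frac{\log(1-|r(\zeta)|^2)}{z-\zeta}.$$

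Then $|T|^2=1-|r|^2$ on the axis, and $T^{\pm1}\in H^\infty\cap(1+H^2)$. We say that $r_k\to r$ *boundedly* if $r_k\to r$ in $L^2(\mu)$ and $\sup_k\|r_k\|_\infty<1$. The truncations $r1_{\{1/k<|z|<k\}}$ are an example.

### 3.1 From the reflection coefficient to the field

For $r\in\mathcal R$ put $\omega=re^{-2\theta}$ and seek

$$m_\pm\in1+H^2\quad\text{with}\quad \nu_\pm:=Jm_\pm\pm\omega m_\pm\in1+H^2.\tag{5}$$

The operator $\Gamma f=JP_-(\omega f)$ is self-adjoint on $H^2$, and $\|\Gamma\|\le\|r\|_\infty$. With $g=JP_-\omega$, the unique solution of (5) is $m_\pm=1\mp(1\pm\Gamma)^{-1}g$. It is symmetric, and

$$m_\pm(z)=1\mp\int\frac{\omega m_\pm}{z+\zeta},\qquad \nu_\pm(z)=1\pm\int\frac{\omega m_\pm}{z-\zeta}.\tag{6}$$

Since $\omega/\zeta\in L^1\cap L^2$, the limits $m_\pm(0)$ as $z\downarrow0$ exist. We write

$$M[r]=\begin{pmatrix}m_+&\nu_+\\ m_-&-\nu_-\end{pmatrix},\qquad \psi[r]=e^{-\theta}\begin{pmatrix}m_+\\ m_-\end{pmatrix}.$$

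In each of the following two cases $\Gamma$ converges strongly, and $g$ and $m_\pm-1$ converge in $H^2$.

**(C1)** $r_k\to r$ boundedly and $(x_k,t_k)\to(x,t)$. Here $m_\pm(0)$ also converges, by (6).

**(C2)** $r_k=S_kr$, where the symmetric Schur functions $S_k$ converge pointwise in $\mathbb C_+$.

The first case is immediate. For the second, replacing $r$ by $Sr$ multiplies $\Gamma$ and $g$ on the left by the contraction $f\mapsto P_+((JS)f)$. This contraction sends $(z+\kappa)^{-1}$ to $S(\kappa)(z+\kappa)^{-1}$ for $\kappa\in\mathbb C_+$, and these functions span a dense subspace.

**Lemma 1.** *Let $r\in\mathcal R$.*

*(i) $\det M=-2$, the functions $m_\pm$ are outer, and $m_\pm(0)=e^{\mp\phi_r}$ for a continuous real function $\phi_r(x,t)$.*

*(ii) $\|m_\pm-1\|_2\to0$ as $x\to+\infty$, and $\|\nu_\pm-T\|_2\to0$ as $x\to-\infty$, locally uniformly in $t$.*

*(iii) If $r$ has compact support in $i\mathbb R\setminus\{0\}$, then $\phi_r\in\mathcal E$, the matrix $Me^{-\theta\tau_3}$ solves (3), and*

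$$E_+(x,t)=2\langle g,(1-\Gamma^2)^{-1}g\rangle,\qquad E(\phi_r)=I(r).\tag{7}$$

*The formula for $E_-(x,t)$ is obtained by replacing $r(z),t$ with $r(1/z),-t$.*

*Proof.* (i) The function $m_+\nu_-+m_-\nu_+=m_+Jm_-+m_-Jm_+$ is $J$-invariant and lies in $2+H^1+H^2$. Hence it equals $2$. On the axis, $m_\pm\nu_\pm=|m_\pm|^2\pm\omega m_\pm^2$ has nonnegative real part. By the Poisson formula its real part is positive in $\mathbb C_+$, so both factors are outer.

For compactly supported $r$, (6) gives $\nu_\pm(z)=m_\pm(-z)$, analytic at $0$ and $\infty$. Thus $m_+(0)m_-(0)=1$. Both factors are positive, by continuity along $sr$, $0\le s\le1$. The general case follows from (C1).

(ii) The first limit is (C2) with $S=e^{-2\theta}\to0$. For the second, (5) gives $J\nu_\pm\mp\bar\omega\nu_\pm=|T|^2m_\pm$. Dividing by $\bar T$ and using uniqueness, we get

$$\nu_\pm[r](x,t)=T\,m_\pm[\tilde r](-x,-t),\qquad \tilde r=-\bar r\,T/\bar T,\tag{8}$$

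and the first limit applies.

(iii) Everything is smooth in $(x,t)$. Expand $m_\pm=1+c_\pm/z+\cdots$, put $u=c_+-c_-$ and $\phi=\phi_r$, and define

$$f_\pm=\partial_+m_\pm\pm um_\pm-z(m_\pm-m_\mp),\qquad h_\pm=\partial_-m_\pm-z^{-1}(m_\pm-e^{\mp2\phi}m_\mp).$$

These vanish at $\infty$ and are regular at $0$, so they lie in $H^2$. Differentiating (5) gives

$$Jf_\pm\pm\omega f_\pm=\partial_+\nu_\pm\pm u\nu_\pm+z(\nu_\pm-\nu_\mp),$$

$$Jh_\pm\pm\omega h_\pm=\partial_-\nu_\pm+z^{-1}(\nu_\pm-e^{\mp2\phi}\nu_\mp).$$

The right sides are in the Smirnov class and the left sides are in $L^2$. Hence $(1\pm\Gamma)f_\pm=(1\pm\Gamma)h_\pm=0$, so $f_\pm=h_\pm=0$.

Setting $z=0$ gives $u=\partial_+\phi$. This proves (3) for the first column, and (4) gives the second. The terms of order $1/z$ give $\partial_-c_\pm=1-e^{\mp2\phi}$ and $\partial_+(c_++c_-)=-u^2$. Thus $\phi$ solves the sinh-Gordon equation, and

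$$\partial_x(c_++c_-)=-(\partial_+\phi)^2-4\sinh^2\phi.\tag{9}$$

By (6), $c_++c_-=-\int\omega(m_+-m_-)=2\langle g,(1-\Gamma^2)^{-1}g\rangle$. This vanishes as $x\to+\infty$, so it equals $E_+$. The terms of order $1/z$ in (8) then show that $E_+\to-2\int\log(1-|r|^2)$ as $x\to-\infty$.

Finally, $m_\pm(1/z)/m_\pm(0)$ solves (5) for $\omega(1/z)$. So $r(1/z)$ corresponds to the field $-\phi(x,-t)$. This gives $E_-$ and completes (7). ∎

### 3.2 From the field to the reflection coefficient

For real $\phi$, the $x$-equation gives

$$\partial_x(\bar\psi_1\psi_2)=-(z+e^{2\phi}/z)|\psi_1|^2-(\bar z+e^{-2\phi}/\bar z)|\psi_2|^2.$$

Hence, for $z\in\mathbb C_+$, a nonzero solution that decays at $+\infty$ satisfies

$$\bar\psi_1\psi_2=\alpha z+\beta\bar z\quad\text{with }\alpha,\beta>0.\tag{10}$$

**Lemma 2.**

*(i) If $\phi\in\mathcal D$, then $r=r(\phi)\in\mathcal R$, $I(r)=E(\phi)$, and $\psi[r]$ solves (3) for $\phi$.*

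*(ii) $G(\phi)$ exists for all $\phi\in\mathcal E$. The map $\phi\mapsto r(\phi)$ is continuous for convergence in measure, and $I(r(\phi))\le E(\phi)$. If $\phi_k\in\mathcal D$ and $\phi_k\to\phi$, then their reflection coefficients satisfy*

$$\log(1-|r_k|^2)\to\log(1-|r|^2)\quad\text{in }L^1\big(d\xi/(1+\xi^2)\big).\tag{11}$$

*(iii) If $\phi,\phi'\in\mathcal E$ agree on the right wedge with vertex $(x_0,t_0)$, then $r(\phi)-r(\phi')\in e^{2\theta(x_0,t_0)}H^\infty$.*

*Proof.* (i) Let $\psi=e^{-\theta}(m_+,m_-)^T$ be the solution of (3) equal to $e^{-\theta}v_+$ to the right of the support. Integration by parts in its Volterra equation gives the usual expansion $m_\pm=1+c_\pm/z+O(z^{-2})$ for $\operatorname{Re}z\ge0$, with $c_\pm$ obeying (9). By (4), $m_\pm=e^{\mp\phi}+O(z)$ near $0$.

To the left of the support, $m_\pm=a\pm be^{2\theta}$. So $a\to1$ at $0$ and $\infty$, and $b=O(\min(|z|,|z|^{-1}))$ on the axis. Hence $r\in\mathcal R$. In the same region $\operatorname{Re}\bar\psi_1\psi_2=|ae^{-\theta}|^2-|be^\theta|^2$, so $a$ has no zeros, by (10). Therefore $a=1/T$. The terms of order $1/z$ give $E_+(-\infty,t)=-2\int\log(1-|r|^2)$, and with (4) we get $E=I(r)$.

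Let $\chi$ be the solution equal to $e^\theta v_-$ on the left. Then

$$\chi/a=\tau_3J\psi+r\psi=e^\theta(\nu_+,-\nu_-)^T.$$

The same expansions for $\chi$ give $\nu_\pm\in1+H^2$. Thus (5) holds and $\psi=\psi[r]$.

(ii) On $\mathcal D$ we have $\int\log|a|\,d\mu=E/4$. Since $a$ is outer, Kolmogorov's weak type inequality shows that $G\to1$ in measure as $E\to0$.

Let $\phi_k\in\mathcal D$ converge to $\phi$. Multiply their data by a translate of a fixed smooth cutoff, equal to $1$ for $x\ge R$ and $0$ for $x\le R-1$. Call the resulting solutions $\phi_k^{R}$, and define $\phi_k^{-R}$ likewise on the left. Their energies tend to $0$ as $R\to\infty$, uniformly in $k$. Since

$$G(\phi_k^R)=G^{[R-1,R]}(\phi_k^R)\,G^{[R,\infty)}(\phi_k),$$

the last factor tends to $1$ in measure, uniformly in $k$. The same holds on the left.

The matrices $G(\phi_k)$ are bounded in measure, because the energies are bounded. Therefore $G^{[-R,R]}(\phi_k)\to G(\phi_k)$ in measure, uniformly in $k$. For fixed $R$ we have $G^{[-R,R]}(\phi_k)\to G^{[-R,R]}(\phi)$. Interchanging the limits, $G(\phi)$ exists and equals $\lim G(\phi_k)$. Continuity on $\mathcal E$ follows from the density of $\mathcal D$, and $I\le E$ follows from Fatou's lemma.

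For (11), put $\ell(G)=\log|a|=\log\cosh\log\|G\|$. The inequality $\cosh(s+s')\le\cosh^2s\,\cosh^2s'$ gives $\ell(GG')\le2\ell(G)+2\ell(G')$. On a compact subset of $i\mathbb R\setminus\{0\}$, therefore,

$$\ell(G(\phi_k))\le4\ell(G(\phi_k^{-R}))+4\ell(G(\phi_k^{R}))+C_R.$$

The first two terms have uniformly small integrals for large $R$. So the left side is uniformly integrable and converges in $L^1$ on that set. Neighbourhoods of $0$ and $\infty$ contribute uniformly little to (11), because $I(r_k)$ is bounded and $(1+\xi^2)^{-1}=o(1+\xi^{-2})$ there.

(iii) For $\phi,\phi'\in\mathcal D$ the functions $m_+$ agree at the vertex. There $(\omega-\omega')m_+=\nu_+-\nu_+'\in H^2$. As $m_+$ is outer, $\omega-\omega'\in H^\infty$. In general, approximate the data at time $t_0$ by $C_c^\infty$ data that agree for $x>x_0$. Then use (ii) and the fact that $H^\infty$ is weak-$*$ closed. ∎

### 3.3 The two constructions are inverse

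We use three elementary remarks.

- Weak convergence of Cauchy data implies convergence of $U(y,x)$, by Gronwall's inequality and the Arzelà–Ascoli theorem.
- Weak convergence together with convergence of the energy, on the line or a half-line, implies strong convergence there. This is because the integrals of $\phi_x^2$, $\phi_t^2$, $\phi^2$ and $\sinh^2\phi-\phi^2$ are each weakly lower semicontinuous.
- At a given time, $\psi[r]$ solves the $x$-equation for at most one set of data. For two sets, subtraction gives $\delta(\partial_+\phi)m_++z^{-1}\delta(e^{-2\phi})m_-=0$, where $\delta$ denotes the difference. Letting $z\to\infty$ shows that both differences vanish.

**Proposition 3.** *The map $r\mapsto\phi_r$ is a bijection $\mathcal R\to\mathcal M$, inverse to $\phi\mapsto r(\phi)$. Lemma 1(iii) holds for all $r\in\mathcal R$, with (3) understood weakly for $z\in\mathbb C_+$. If $r_k,r\in\mathcal R$, $r_k\to r$ in measure and $I(r_k)\to I(r)$, then $\phi_{r_k}\to\phi_r$ in $\mathcal E$.*

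*Proof.* Let $r_k$ be the truncations of $r\in\mathcal R$. Along a subsequence, the data of $\phi_{r_k}$ converge weakly to those of some $\phi\in\mathcal E$ with $E(\phi)\le I(r)$. By (C1), $\psi=\psi[r]$ satisfies $\psi(y)=U(y,x)\psi(x)$ for this $\phi$. This holds in $\mathbb C_+$, hence almost everywhere on the axis.

The same is then true of $\tau_3J\psi+r\psi=e^\theta(\nu_+,-\nu_-)^T$. Lemma 1(ii) gives $G(\phi)(v_-+rv_+)=Tv_-$, so $\bar b+ra=0$ and $r(\phi)=r$. Lemma 2 now gives $E(\phi)=I(r)$, so the convergence is strong. Hence $\phi=\phi_r$, and (3) and (7) pass to the limit.

Next let $r_k,r\in\mathcal R$ be arbitrary, with $r_k\to r$ in measure, $I(r_k)$ bounded and (11) valid. We claim that the data of $\phi_{r_k}$ converge weakly to those of $\phi_r$. By (11) and Kolmogorov's inequality, $T_k\to T$ in $\mathbb C_+$ and in measure on the axis. For $u_k=m_\pm[r_k]-1$ we have $\langle u_k,\Gamma_ku_k\rangle=\int\omega_ku_k^2$, so (7) gives

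$$\|T_ku_k\|_2^2\le2\langle u_k,(1\pm\Gamma_k)u_k\rangle=2\langle g_k,(1\pm\Gamma_k)^{-1}g_k\rangle\le2I(r_k).$$

Any weak limit point of $T_ku_k$ has the form $Tu$ with $u\in H^2$. Consider

$$(T_k/\bar T_k)\,J(T_ku_k)\pm\omega_kT_ku_k\pm T_k\omega_k=T_k(\nu_\pm[r_k]-1)\in H^2.$$

The multipliers are bounded and converge in measure, and $T_k\omega_k$ is bounded in $L^2$. Taking weak limits gives $T\big(Ju\pm\omega(1+u)\big)\in H^2$, so $1+u=m_\pm[r]$. Thus $\psi[r_k]\to\psi[r]$ pointwise. The first and third remarks prove the claim.

If $I(r_k)\to I(r)$, then (11) holds by Scheffé's lemma. The energies converge, so the convergence is strong.

It remains to prove surjectivity. For $\phi\in\mathcal D$, Lemma 2(i) and the third remark give $\phi=\phi_{r(\phi)}$. For $\phi\in\mathcal M$, approximate from $\mathcal D$ and apply Lemma 2(ii) and the claim. ∎

## 4 The $n$-defect matrix and its limits

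**One defect.** Let $\phi_0=\phi_r$ and $\sigma\in\mathbb C_+$. By (10) we can define

$$e^{p}=\frac{m_-(\sigma)}{m_+(\sigma)},\qquad \phi_1=p-\phi_0,\tag{12}$$

with $p\to0$ as $x\to+\infty$. The Riccati equations for $\psi_2/\psi_1$ at $z=\sigma$ are exactly (2). By (1), the system (3) for $\phi_1$ is then solved by

$$M'e^{-\theta\tau_3},\qquad M'=D^{-1}K_1D\,M\operatorname{diag}(1-\sigma/z,\,1+\sigma/z)^{-1}.\tag{13}$$

The entries of $M'$ are given by

$$m'_\pm=\frac{zm_\pm-\sigma e^{\mp p}m_\mp}{z-\sigma},\qquad \nu'_\pm=\frac{z\nu_\pm+\sigma e^{\mp p}\nu_\mp}{z+\sigma}.\tag{14}$$

The pole at $\sigma$ cancels by (12). Substitution shows that (14) solves (5) for $r(z-\sigma)/(z+\sigma)$, and that $m'_\pm(0)=e^{\mp\phi_1}$. For $\sigma>0$, uniqueness in (5) identifies $\phi_1$ as the field with this reflection coefficient.

**A conjugate pair.** For non-real $\sigma$ we repeat the step at $\bar\sigma$, which requires $m'_\pm(\bar\sigma)\ne0$. Since $m_\pm(\bar\sigma)=\overline{m_\pm(\sigma)}$, formula (14) shows that $m'_\pm(\bar\sigma)=0$ only if $\sigma e^{\mp p}$ is real. This is impossible, because (10) gives $|\arg e^p|<|\arg\sigma|<\pi/2$. After both steps the multiplier is symmetric and unimodular on the axis, so uniqueness in (5) applies again.

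**$n$ defects.** Iteration gives a chain with

$$\phi_n=\Phi_B\phi_0,\qquad B(z)=\prod_{j=1}^n\frac{z-\sigma_j}{z+\sigma_j}.\tag{15}$$

The chain is unique. Indeed, (2) implies

$$\partial_x\phi_j=\partial_t\phi_{j-1}+2\sigma_j\sinh p_j-2\sigma_j^{-1}\sinh q_j.$$

The difference $d$ of two solutions that vanish at $+\infty$ obeys $\partial_xd=\kappa d$, where $\kappa\to2(\sigma_j+\sigma_j^{-1})$. This limit has positive real part, so $d=0$.

**The general defect matrix.** For a symmetric Schur function $S$ and $z\in\mathbb C_+$, define

$$\mathcal K_S=D\,M[Sr]\begin{pmatrix}S&0\\0&1\end{pmatrix}M[r]^{-1}D^{-1}.\tag{16}$$

By Proposition 3 it satisfies the gauge equation between $\phi_r$ and $\Phi_S\phi_r$. By (13),

$$K^{(n)}=\prod_{j=1}^n(1+\sigma_j/z)\;\mathcal K_B.$$

No intermediate field appears on the right.

**Limits.** Suppose $S_k\to S$ pointwise in $\mathbb C_+$. By (C2), $m_\pm[S_kr]\to m_\pm[Sr]$. Since $S_k\to S$ weak-$*$ on the axis, (6) gives pointwise convergence of $\nu_\pm$. Hence $\mathcal K_{S_k}\to\mathcal K_S$.

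The energies are at most $I(r)$. By the remarks in Section 3.3, the data of $\Phi_{S_k}\phi_r$ converge weakly to those of $\Phi_S\phi_r$ at every time. By (7) and (C2), the half-line energies $E_\pm(x_0,t)$ converge too. So the convergence is strong on $x>x_0$.

**Proof that (a) implies (c).** By Montel's theorem, the products (15) belonging to $\Phi_k$ have a limit point $S$. Then $\Phi=\Phi_S$. Taking $r$ nonzero almost everywhere shows that $\Phi_S$ determines $S$, so the whole sequence converges to $S$. This also proves the convergence statements of the theorem. The energy statement follows from $E(\Phi_S\phi_r)=I(Sr)$.

**Proof that (c) implies (a).** We must approximate $S$ by products (15), and may assume $\sup|S|<1$. In the disc variable $\eta=(z-1)/(z+1)$, the Schur parameters of $S$ are real. Following Carathéodory, keep the first $k$ of them and set the next equal to $1$. The resulting symmetric Blaschke products converge to $S$. Each equals $1$ at $\eta=1$, because the recursion $f\mapsto(\gamma+\eta f)/(1+\gamma\eta f)$ preserves this value. So each has the form (15).

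## 5 Wedge-local transformations

**Proof that (c) implies (b).** Suppose $\phi_r=\phi_{r'}$ on a right wedge $W$. By Lemma 2(iii), $S(r-r')e^{-2\theta}\in H^\infty$ at the vertex, hence at every point of $W$. So $Sr$ and $Sr'$ give the same $\Gamma$, $g$ and $m_\pm$ on $W$, and therefore the same field.

If $\phi_{r_k}\to\phi_r$, then $r_k\to r$ in measure and $I(r_k)\to I(r)$. Generalized dominated convergence gives $I(Sr_k)\to I(Sr)$. Proposition 3 then gives continuity.

**Proof that (b) implies (c).** Define $F(r)=r(\Phi\phi_r)$ for $r\in\mathcal R$, and put

$$V(\alpha,\beta)=e^{-\alpha z-\beta/z}H^\infty,\qquad\alpha,\beta\in\mathbb R.$$

The function $F(r)$ is symmetric, $|F(r)|\le1$, and $F(0)=0$. By Proposition 3 and Lemma 2(ii), $F$ turns bounded convergence into convergence in measure. Moreover,

$$r-r'\in V(\alpha,\beta)\quad\Longrightarrow\quad F(r)-F(r')\in V(\alpha,\beta).\tag{17}$$

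Indeed, as above, $\phi_r=\phi_{r'}$ on the wedge with vertex $x_+=-\alpha/2$, $x_-=-\beta/2$. Their images agree on it, and Lemma 2(iii) applies.

We use the fact that the spaces $V$ can degenerate to spaces of functions supported on intervals. Such limits of Beurling subspaces appear in the work of Katavolos and Power [17].

*Step 1: approximation.* Let $w=z/(1+z)^3$. This symmetric outer function lies in $H^1\cap H^\infty\cap L^2(\mu)$. A *test function* will mean a symmetric element of $C_c^\infty(i\mathbb R\setminus\{0\})$. For a test function $h$ and $c>0$, put

$$e_N=e^{N(z-c^2/z)},\qquad h_N=e_N^{-1}\,w\,P_+(e_Nh/w)\ \in\ w\,V(N,-c^2N).$$

Suppose that $h$ is supported in $|z|<c$ and $N\ge1$, or that $h$ is supported in $|z|>c$ and $N\le-1$. Then

$$|h-h_N|\le C|w|/|N|.\tag{18}$$

To prove this, note that

$$\|P_-(e_Nh/w)\|_\infty\le\int_0^\infty\Big|\int e^{iN(\xi+c^2/\xi)-is\xi}\,h/w\Big|\,ds.$$

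On the support of $h$, the derivative of the phase is $N(1-c^2/\xi^2)-s\le-\epsilon|N|-s$ for some $\epsilon>0$. Its higher derivatives are $O(|N|)$. Two integrations by parts bound the inner integral by $C(|N|+s)^{-2}$, which gives (18).

*Step 2: $F$ is linear.* Let $h,f$ be test functions with $\|h\|_\infty+\|f\|_\infty<1$. Choose $c$ so large that $h$ is supported in $|z|<c$, and $c'$ so small that $f$ is supported in $|z|>c'$. Step 1 gives approximations

$$h_N\in V(N,-c^2N),\qquad f_{-N}\in V(-N,c'^2N).$$

For large $N$, consider

$$\Delta_N=F(h_N+f_{-N})-F(h_N)-F(f_{-N})+F(0).$$

Pairing its terms in the two possible ways and using (17), we find that $\Delta_N$ lies in both spaces. For $s,s'>0$, the inner functions $e^{-sz}$ and $e^{-s'/z}$ have no common factor. Hence

$$\Delta_N\in V(N,-c^2N)\cap V(-N,c'^2N)=V(N,c'^2N)\subset e^{-Nz}H^\infty.$$

The weak-$*$ limit of $\Delta_N$ is $F(h+f)-F(h)-F(f)$. It lies in $\bigcap_Ne^{-Nz}H^\infty=\{0\}$.

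By density, $F(h+f)=F(h)+F(f)$ for all $h,f\in\mathcal R$ with $\|h\|_\infty+\|f\|_\infty<1$. So $F$ extends to a real-linear map on the symmetric functions in $L^\infty\cap L^2(\mu)$, with $\|Fh\|_\infty\le\|h\|_\infty$. By scaling, the extension obeys (17) and is continuous along uniformly bounded sequences converging in $L^2(\mu)$.

*Step 3: $F$ acts pointwise.* Now let the test functions $h$ and $f$ be supported in $|z|<c$ and $|z|>c$ respectively, with the same $c$. By (17), $(Fh_N)f_{-N}\in wH^\infty\subset H^1$, so its integral is zero. Letting $N\to\infty$ gives $\int(Fh)f=0$. Thus $Fh$ vanishes on $|z|>c$. In the same way, $Ff$ vanishes on $|z|<c$.

By continuity, $F$ commutes with multiplication by every $1_{\{|z|<c\}}$. It therefore commutes with all bounded, even, real-valued functions. A bounded, compactly supported, symmetric $h$ can be written as $u_1|w|+u_2\,i\operatorname{sgn}(\xi)|w|$ with $u_1,u_2$ of this kind. Hence

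$$Fh=Sh+Q\bar h$$

for fixed measurable symmetric functions $S$ and $Q$. Taking $h=e^{i\gamma\operatorname{sgn}\xi}1_{\{1/k<|z|<k\}}$ with rational $\gamma$ gives $|S|+|Q|\le1$. By truncation, the formula holds for all $h$.

*Step 4: analyticity.* Take $h=e^{-Nz}w$. By (17),

$$e^{-Nz}Fh=e^{-2Nz}Sw+Q\bar w\ \in\ e^{-2Nz}H^\infty.$$

As $N\to\infty$, the first term tends weak-$*$ to zero by the Riemann–Lebesgue lemma. So $Q\bar w\in\bigcap_Ne^{-2Nz}H^\infty$, and $Q=0$.

At $N=0$ we get $Sw\in H^\infty$. Since $w$ is outer and $|S|\le1$, the function $S$ is a symmetric Schur function. Thus $r(\Phi\phi_r)=Sr$, and Proposition 3 gives $\Phi=\Phi_S$. The theorem is proved. ∎

## 6 Bäcklund solutions

**An infinite chain.** Take an infinite sequence of parameters as in Section 2, and let $n$ run over the values that do not split a pair. Put $\varepsilon_n=(-1)^l$, where $l$ counts the real $\sigma_j>1$ with $j\le n$. For $0\ne\phi_0\in\mathcal M$, the fields $\varepsilon_n\phi_n$ converge in $\mathcal E$ if and only if

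$$\sum_j\frac{\operatorname{Re}\sigma_j}{1+|\sigma_j|^2}<\infty.$$

This is the Blaschke condition. When it holds, the partial products $\varepsilon_nB_n$ converge in measure to an inner function. Since $\phi_{-r}=-\phi_r$, Proposition 3 applies. When it fails, $B_n\to0$ in $\mathbb C_+$. Then $\phi_n\to0$ on every right half-line, although $E(\phi_n)=E(\phi_0)$.

**Translations.** For $s>0$, even $n$ and $\sigma_j=n/s$, we have $B\to e^{-2sz}$. The limit is the light-cone translation $\phi(x_++s,x_-)$.

**A limit that loses energy.** Fix $0<c<1$ and let the $\sigma_j$ be the roots of $\big(\frac{\sigma-1}{\sigma+1}\big)^n=-c$. Then $B=(c+\eta^n)/(1+c\eta^n)\to c$. Every finite chain preserves the energy, but the limit lowers it from $I(r)$ to $I(cr)$.

**Solitons in a wedge.** Take distinct $k_j>0$ and real $\gamma_j\neq0$ with $\sum|\gamma_j|<\frac12$, and put

$$r=\sum_{j=1}^N\frac{4k_j\gamma_jz}{k_j^2-z^2}\in\mathcal R.$$

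On the wedge $x>|t|$, evaluating (6) for $Sr$ by residues gives

$$m_\pm(z)=1\mp\sum_j\frac{2k_j\rho_j\,m_\pm(k_j)}{z+k_j},\qquad \rho_j=S(k_j)\,\gamma_j\,e^{-2k_jx_+-2x_-/k_j}.$$

These are the $N$-soliton equations. For $N=1$ they give $\phi=\ln\frac{1+\rho_1}{1-\rho_1}$.

So $\Phi_S$ multiplies the $j$th soliton amplitude by $d_j=S(k_j)$. For one defect this is the factor found in [1], with $k_j\to-k_j$. Apply Pick's theorem [16] and symmetrize the interpolating function. It follows that real numbers $d_1,\dots,d_N$ occur for some limit of defects exactly when the matrix

$$\left(\frac{1-d_id_j}{k_i+k_j}\right)_{i,j=1}^N$$

is positive semidefinite.

## 7 Conclusion

The $n$-defect matrices considered here are the finite Blaschke product case of the family (16), which has one member for each symmetric Schur function. The corresponding transformations are exactly the continuous wedge-local maps that fix the vacuum.

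This gives a reason for the universality of the defect matrix pointed out in [1]. The flows of the mKdV/sinh-Gordon hierarchy multiply $r$ by $\exp(sz^{2j+1})$. Every continuous wedge-local map that fixes the vacuum therefore commutes with all of them.

A map with these properties on the whole of $\mathcal E$ is, by density, the continuous extension of some $\Phi_S$. We have not determined which $\Phi_S$ admit such an extension.

## References

1. N.I. Spano, A.L. Retore, J.F. Gomes, A.R. Aguirre, A.H. Zimerman, *The sinh-Gordon defect matrix generalized for n defects*, arXiv:1610.01856.
2. P. Bowcock, E. Corrigan, C. Zambon, *Classically integrable field theories with defects*, arXiv:hep-th/0305022.
3. E. Corrigan, C. Zambon, *A new class of integrable defects*, arXiv:0908.3126; *A transmission matrix for a fused pair of integrable defects in the sine-Gordon model*, arXiv:1006.0939.
4. C.-L. Terng, K. Uhlenbeck, *Bäcklund transformations and loop group actions*, arXiv:math/9805074.
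5. V. Caudrelier, *On a systematic approach to defects in classical integrable field theories*, arXiv:0704.2326.
6. F. Calogero, A. Degasperis, *Spectral Transform and Solitons I*, North-Holland (1982).
7. R. Bristow, P. Bowcock, *Momentum conserving defects in affine Toda field theories*, arXiv:1612.03002.
8. J.M. de Carvalho Ferreira, J.F. Gomes, G.V. Lobo, A.H. Zimerman, *Generalized Bäcklund transformations for affine Toda hierarchies*, arXiv:2010.03631.
9. Y. He, Y. Jiang, Y. Liu, *Fusion of integrable defects and the defect g-function*, arXiv:2605.20688.
10. A. Shabat, *The infinite-dimensional dressing dynamical system*, Inverse Problems 8 (1992) 303; F. Gesztesy, W. Karwowski, Z. Zhao, *Limits of soliton solutions*, Duke Math. J. 68 (1992) 101.
11. R. Longo, E. Witten, *An algebraic construction of boundary quantum field theory*, arXiv:1004.0616.
12. C. Pöppe, *Construction of solutions of the sine-Gordon equation by means of Fredholm determinants*, Physica D 9 (1983) 103.
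13. S. Grudsky, A. Rybkin, *Soliton theory and Hankel operators*, arXiv:1310.3873; G. Blower, I. Doust, *Linear systems, Hankel products and the sinh-Gordon equation*, arXiv:2210.07086.
14. J. Sylvester, D.P. Winebrenner, *Linear and nonlinear inverse scattering*, SIAM J. Appl. Math. 59 (1998) 669.
15. T. Tao, C. Thiele, *Nonlinear Fourier analysis*, arXiv:1201.5129.
16. J.B. Garnett, *Bounded Analytic Functions*, Springer (2007), Chapters I–IV.
17. A. Katavolos, S.C. Power, *The Fourier binest algebra*, Math. Proc. Cambridge Philos. Soc. 122 (1997) 525; *Translation and dilation invariant subspaces of $L^2(\mathbb R)$*, J. Reine Angew. Math. 552 (2002) 101.
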